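\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\gtupn{(\mathbb R^{n\times n}_{sym})^g}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cT{\mathcal T}
\def\cW{\mathcal W}
\def\cZ{\mathcal Z}
\def\bA{\mathbf A}
\def\bb{\mathbf b}

\begin{document}

\title[NC polynomials with given Hessian signature]
{Classification of noncommutative polynomials by the signature of the
Hessian and a sharp theorem on the second fundamental form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
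Let $p$ be a symmetric polynomial in $g$ noncommuting variables. Its Hessian
$p''(x)[h]$ is a sum and difference of squares of polynomials that are linear
in $h$. Let $\sigma_-(p'')$ be the least possible number of negative squares.
Dym, Greene, Helton and McCullough found all $p$ with $\sigma_-(p'')\le1$.
We solve the problem for every $k$: $\sigma_-(p'')\le k$ if and only if
$$
p=p(0)+F^T(L+\Lambda^T\Lambda)F,
$$
where $L$ and $\Lambda$ are matrices of linear forms and $F$ is the first
column of $(I-N)^{-1}$ for a strictly lower triangular $(k+1)\times(k+1)$
matrix $N$ of linear forms. Passing from polynomials to entire noncommutative
functions produces no further examples.

For $g\ge2$ we also obtain the sharp form of their theorem on the relaxed
Hessian. If $p$ has degree $d\ge3$, then its second fundamental form is
indefinite at every pair $(X,v)$ that satisfies no polynomial relation of
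degree at most $\lfloor d/2\rfloor+1$. Nothing is assumed about the size of
the matrices, and $\lfloor d/2\rfloor+1$ cannot be lowered. This is the case
$k=0$ of a result that is sharp for every $k$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

We study how the number of negative squares in the Hessian constrains a
polynomial in noncommuting variables (an {\bf nc polynomial}). Notation is
fixed in subsection \ref{sec:setting} and earlier work is described in
subsection \ref{sec:prior}. Subsection \ref{sec:main} contains the new
results. The classification comes from a structure theorem for the middle
matrix, which is stated in subsection \ref{sec:middle}. The origins of the
method are indicated in subsection \ref{sec:sources}.

\subsection{The setting}\label{sec:setting}

\subsubsection{Polynomials}
Let $\cA=\RR\langle x_1,\dots,x_g\rangle$, and let $\cA_+$ be the span of the
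nonempty words. We write $p=\sum c_ww$, let $|w|$ be the length of the word
$w$, and let $p_j$ be the homogeneous part of $p$ of degree $j$. The
involution $w\mapsto w^T$ reverses words, and $p$ is {\bf symmetric} if
$p=p^T$. On matrices over $\cA$ the involution is combined with
transposition. A {\bf linear form} is a linear combination of
$x_1,\dots,x_g$, possibly zero.

Polynomials are evaluated at tuples $X\in\gtupn$ of real symmetric matrices.
A pair $(X,v)\in\gtupn\times\RR^n$ will be called {\bf $s$-free} if
$q(X)v\ne0$ for every nonzero $q\in\cA$ of degree at most $s$. This forces
$$
n\ge\alpha_s:=1+g+\dots+g^s .
$$

\subsubsection{Derivatives and the signature}
The derivative $p'(x)[h]$ and the {\bf Hessian} $p''(x)[h]$ are the first and
second derivatives of $p(x+th)$ at $t=0$. If $p$ is symmetric, then
$$
p''(x)[h]=\sum_{i}(u_i^+)^Tu_i^+-\sum_{j}(u_j^-)^Tu_j^-
\leqno{(SDS)}
$$
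for finitely many polynomials $u_i^\pm(x)[h]$ that are homogeneous of degree
one in $h$. The least possible numbers of positive and of negative squares
are denoted $\sigma_+(p'')$ and $\sigma_-(p'')$; they form the {\bf signature}
of the Hessian \cite{DHM07,DHM11}. For a real quadratic form, $\mu_+$ (resp.,
$\mu_-$) is the supremum of the dimensions of the subspaces on which it is
positive (resp., negative) definite.

\subsubsection{The second fundamental form and the relaxed Hessian}
Given $(X,v)$, let
$$
\cT=\{H\in\gtupn:\ p'(X)[H]v=0\},
$$
and let $\kappa_\pm(X,v)$ be the numbers $\mu_\pm$ of the form
$H\mapsto\langle p''(X)[H]v,v\rangle$ on $\cT$. Up to sign, this form is the
clamped {\bf second fundamental form} of \cite{DHM11}. Following \cite{DGHM},
the {\bf relaxed Hessian} of a polynomial $p$ of degree $d$ is {\bf positive}
at $(X,v)$ if for each $\delta>0$ there is a $\lambda>0$ such that
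\begin{equation}\label{eq:relaxed}
\langle p''(X)[H]v,v\rangle+\delta\sum_{j=1}^g\sum_{|w|<d}\|H_jw(X)v\|^2
+\lambda\|p'(X)[H]v\|^2\ge0
\end{equation}
for all $H\in\gtupn$.

\subsection{Previous results}\label{sec:prior}
Helton and McCullough \cite{HM04} showed that matrix convex polynomials, i.e.,
those with $\sigma_-(p'')=0$, have degree at most two. Dym, Helton and
McCullough \cite{DHM07} proved the bound $d\le2\sigma_\pm(p'')+2$ and obtained
factorizations of $p_d$ when the bound is attained or nearly attained. The
closest work to ours is that of Dym, Greene, Helton and McCullough
\cite{DGHM}, who proved the following.
\begin{enumerate}
\item[(A)] \cite[Theorem 1.3]{DGHM} $\sigma_-(p'')\le1$ if and only if
$$
p=p_0+p_1+p_2+\varphi q+q^T\varphi+\varphi f\varphi,
$$
where $\varphi$ is a linear form, $q$ and $f$ are quadratic forms, and a
certain $2g\times2g$ matrix $E_2$ built from $\varphi,p_2,q,f$ is positive
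semidefinite.
\item[(B)] \cite[Theorem 1.4]{DGHM} If $(X,v)$ is $(d-1)$-free, if
\begin{equation}\label{eq:size}
n>\tfrac12\,g\,\alpha_{d-1}(\alpha_{d-1}-1),
\end{equation}
and if the relaxed Hessian is positive at $(X,v)$, then $p$ is convex and
$d\le2$.
\end{enumerate}
We know of no classification for two or more negative squares. Result (B) was
developed in \cite{DHM11} into the bound $d\le2C_\pm+2$. There $C_\pm$ is the
limit, as $n\to\infty$, of the supremum of $\kappa_\pm(X,v)/n$ over a family
of zeros of $p$ that is closed under direct sums and satisfies no common
relation of degree less than $d$. In another direction, Helton, Pascoe,
Tully-Doyle and Vinnikov \cite{HPTV} extended the theorem of \cite{HM04} from
polynomials to real entire nc functions.

\subsection{Main Results}\label{sec:main}

\subsubsection{The case of $k$ negative squares}
A {\bf chain of length $k$} is a column $F=\operatorname{col}(f_0,\dots,f_k)$
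of nc polynomials such that
\begin{equation}\label{eq:chain}
f_0=1\quad\text{and}\quad f_i=\sum_{t<i}\varphi_{it}f_t\quad(1\le i\le k)
\end{equation}
for some linear forms $\varphi_{it}$. These linear forms are arbitrary.

\begin{theorem}\label{thm:main}
Let $p$ be a symmetric nc polynomial and let $k,\ell\ge0$ be integers. Then
$$
\sigma_-(p'')\le k\quad\text{and}\quad\sigma_+(p'')\le k+\ell
$$
if and only if
\begin{equation}\label{eq:normal}
p=p(0)+F^T\bigl(L+\Lambda^T\Lambda\bigr)F,
\end{equation}
where
\begin{enumerate}
\item $F$ is a chain of length $k$;
\item $L$ is a symmetric $(k+1)\times(k+1)$ matrix of linear forms; and
\item $\Lambda$ is an $\ell\times(k+1)$ matrix of linear forms.
\end{enumerate}
In particular, $\sigma_-(p'')$ is the least length of a chain $F$ for which
$p$ has a representation \eqref{eq:normal} with some $\ell$.
\end{theorem}

\begin{proof}See subsection \ref{sec:pfmain}.\end{proof}

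Thus every $p$ has the form $F^TCF$ for a matrix convex quadratic $C$, and the
length of a shortest chain $F$ is the number of negative squares. Applied to
$p$ and $-p$, the theorem covers every pair $(\sigma_+,\sigma_-)$. Since
$\deg f_i\le i$, the bound $d\le2k+2$ of \cite{DHM07} is visible in
\eqref{eq:normal}.

\begin{exam}
If $k=1$, then $F=\operatorname{col}(1,\varphi)$ and \eqref{eq:normal} reads
$$
p=p_0+p_1+\beta\varphi+\varphi\beta+\varphi\gamma\varphi
+\sum_s(\lambda_s+\nu_s\varphi)^T(\lambda_s+\nu_s\varphi)
$$
with linear forms $\beta,\gamma,\lambda_s,\nu_s$. This is (A), with
$q=\frac12\gamma\varphi+\sum\nu_s\lambda_s$ and $f=\sum\nu_s^2$; the last sum
in the display accounts for the condition $E_2\succeq0$. The polynomials with
$\sigma_-(p'')\le2$ are obtained in the same way from
$F=\operatorname{col}(1,\varphi,\psi+\chi\varphi)$, where $\varphi,\psi,\chi$
are linear forms.
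\end{exam}

In the extreme degree, the span of the chain can be read off from $p$. For a
word $w$, let $\partial_wp=\sum_uc_{wu}u$.

\begin{cor}\label{cor:unique}
If $p$ has the form \eqref{eq:normal} and degree $2k+2$, then
$$
\operatorname{span}\{f_0,\dots,f_k\}
=\operatorname{span}\{\partial_wp:\ |w|\ge k+2\}.
$$
\end{cor}

\begin{proof}See subsection \ref{sec:pfunique}.\end{proof}

\subsubsection{Entire functions}
A formal series $f=\sum c_ww$ with real coefficients is {\bf entire} if the
series $\sum_jf_j(X)$ of its homogeneous parts converges locally uniformly on
$(\mathbb C^{n\times n})^g$ for every $n$. A polynomial with
$\sigma_-(p'')\le k$ satisfies the hypothesis of the next theorem, by (SDS).
The theorem says that no other entire series does.

\begin{theorem}\label{thm:entire}
Let $f$ be a symmetric entire series and let $k\ge0$ be an integer. Suppose
that for every $n$, every $X$ in some neighborhood of $0$ in $\gtupn$ and
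every $v\in\RR^n$, the form $H\mapsto\langle f''(X)[H]v,v\rangle$ on $\gtupn$
has at most $kn$ negative eigenvalues. Then $f$ is a polynomial of the form
\eqref{eq:normal}. In particular, its degree is at most $2k+2$.
\end{theorem}

\begin{proof}See Section \ref{sec:entire}.\end{proof}

For $k=0$ this is contained in \cite{HPTV}, where analyticity is required only
near the self-adjoint tuples. That weaker requirement does not suffice when
$k\ge1$. Indeed, for $f=(1+x^2)^{-1}$ and $R=(X-iI)^{-1}$ the form equals
$2\operatorname{Im}(z^TRz)$ with $z=HRv\in\mathbb C^n$, so it has at most $n$
negative eigenvalues.

\subsubsection{The second fundamental form at one point}

\begin{theorem}\label{thm:local}
Let $k\ge0$ and $d\ge2k+3$ be integers.
\begin{enumerate}
\item[\rm(I)] Let $p$ be a symmetric nc polynomial of degree $d$ in $g\ge2$
variables. If $(X,v)\in\gtupn\times\RR^n$ is
$(\lfloor d/2\rfloor+k+1)$-free, then
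$$
\kappa_+(X,v)>kn\quad\text{and}\quad\kappa_-(X,v)>kn.
$$
\item[\rm(II)] For every $g\ge1$ there are a symmetric $p$ of degree $d$ and a
$(\lfloor d/2\rfloor+k)$-free pair $(X,v)$ such that $p(X)v=0$ and
$\kappa_-(X,v)\le kn$.
\end{enumerate}
\end{theorem}

\begin{proof}See subsections \ref{sec:pfI} and \ref{sec:pfII}.\end{proof}

\begin{cor}\label{cor:relaxed}
Let $p$ be a symmetric nc polynomial of degree $d\ge2$ in $g\ge2$ variables.
\begin{enumerate}
\item[\rm(1)] If the relaxed Hessian is positive at a pair that is
$\min\{d-1,\lfloor d/2\rfloor+1\}$-free, then $p$ is convex and $d=2$. For no
$d\ge3$ can $\lfloor d/2\rfloor+1$ be replaced by $\lfloor d/2\rfloor$.
\item[\rm(2)] At every $(d-1)$-free pair,
$d\le2\lceil\kappa_\pm(X,v)/n\rceil+2$.
\end{enumerate}
\end{cor}

\begin{proof}See subsection \ref{sec:pfcor}.\end{proof}

Part (1) removes \eqref{eq:size} from (B) and reduces the degree of freeness
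to the least possible. For instance, if $g=2$ and $d=6$, then (B) requires
$n>3906$, whereas $4$-free pairs exist for $n=31$. Part (2) gives a bound of
the same shape as that of \cite{DHM11} at a single point, without direct sums
or a limit.

\begin{rem}\label{rem:one}
Theorem \ref{thm:local}(I) is false for $g=1$ and every $k\ge1$. For $g=1$
and $k=0$ we prove less: if $d\ge7$, then $\kappa_\pm>0$ at every
$(\lfloor d/2\rfloor+\lceil\sqrt d\,\rceil)$-free pair. By (II), this is
optimal to first order in $d$. We do not know whether
$\lfloor d/2\rfloor+1$ suffices in that case. The two assertions are proved in
subsection \ref{sec:one}.
\end{rem}

\subsection{The middle matrix}\label{sec:middle}
For a symmetric polynomial or series with coefficients $c_w$, define a
symmetric bilinear form on $\cA_+$ by
\begin{equation}\label{eq:hankel}
[b,a]=c_{a^Tb}\qquad\text{for nonempty words $a,b$.}
\end{equation}
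The scalar middle matrix $\cZ$ of \cite{DHM07,DGHM} has its rows and columns
indexed by the monomials $h_jw$. If these are relabelled $x_jw$, then $\cZ$ is
twice the Gram matrix of \eqref{eq:hankel} on the words of length less than
$d$; see \eqref{eq:hess} below.

Let $\cM$ be the quotient of $\cA_+$ by the radical of the form, and let
$\bar w$ be the class of $w$. The form on $\cM$ is nondegenerate. Since
$[x_jb,a]=[b,x_ja]$, left multiplication by $x_j$ induces an operator $A_j$ on
$\cM$ that is symmetric for $[\cdot,\cdot]$. For a polynomial of degree $d$ we
have $\bar w=0$ when $|w|\ge d$. Hence $\cM$ is finite dimensional and the
$A_j$ are {\bf jointly nilpotent}, i.e., all sufficiently long products of
them vanish. A subspace $\cN$ is {\bf neutral} if $\cN\subset\cN^\perp$.

\begin{theorem}\label{thm:structure}
Let $\cM$ be a real vector space with a nondegenerate symmetric bilinear form
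such that $\mu_-(\cM)<\infty$. Let $A_1,\dots,A_g$ be jointly nilpotent
symmetric operators on $\cM$. Then there is a neutral subspace $\cN$, of
dimension at most $\mu_-(\cM)$, such that
\begin{enumerate}
\item[\rm(1)] $A_j\cN^\perp\subset\cN$ for every $j$; and
\item[\rm(2)] the form induced on $\cN^\perp/\cN$ is definite.
\end{enumerate}
\end{theorem}

\begin{proof}See subsection \ref{sec:pfstructure}.\end{proof}

\subsection{Sources of the method}\label{sec:sources}
The space $\cM$ is the Hankel model from the theory of rational series
\cite{BR}. Symmetric realizations were brought to nc convexity by Helton,
McCullough and Vinnikov \cite{HMV}. Theorem \ref{thm:structure} is an
Engel-type version of classical facts on invariant subspaces in indefinite
inner product spaces \cite{GLR}. The one variable step in Section
\ref{sec:entire} belongs to the theory of Kre\u\i n and Langer \cite{KL}; a
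proof is included.

The proof of (B) in \cite{DGHM} pays for all the constraints imposed by the
symmetry of $H$, by way of the codimension lemma of \cite{CHSY}. We work
instead with directions $H$ that annihilate $w(X)v$ for short words $w$. A
zero corner in a Hankel matrix is used in a similar way in the one variable
gap theorems of \cite{HJT,HT}, and a cutoff at half the degree also occurs in
\cite{HM12}.

\section{Basic Identities}\label{sec:ident}

\subsection{The Hessian}
With $a,u,b$ ranging over all words,
\begin{equation}\label{eq:hess}
p'(x)[h]=\sum c_{ux_ib}\,uh_ib,\qquad
p''(x)[h]=2\sum c_{a^Tx_jux_ib}\;a^Th_juh_ib .
\end{equation}

The next lemma is one half of the equality $\sigma_\pm(p'')=\mu_\pm(\cZ)$ of
\cite{DHM07}.

\begin{lemma}\label{lem:mu}
If $p$ is a symmetric polynomial, then $\mu_\pm(\cM)\le\sigma_\pm(p'')$.
\end{lemma}

\begin{proof}
Let $q(x)[h]$ be homogeneous of degree one in $h$, and let $\theta(x_ib)$ be
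the coefficient of $h_ib$ in $q$. The coefficient of $a^Th_jh_ib$ is
$\theta(x_ja)\theta(x_ib)$ in $q^Tq$ and $2[x_ib,x_ja]$ in $p''$. So each
(SDS) writes the form $2[\cdot,\cdot]$ as a sum and difference of the same
numbers of squares of linear functionals.
\end{proof}

\subsection{Recovering the polynomial}
Let $p$ be a symmetric polynomial. On $\cM\otimes\cA$ define an $\cA$-valued
pairing and an operator by
$$
\{y\otimes b,\ z\otimes a\}=[y,z]\,a^Tb,\qquad
\bA(y\otimes b)=\sum_jA_jy\otimes x_jb .
$$
Then $\{\eta,\zeta\}^T=\{\zeta,\eta\}$ and $\{\bA\eta,\zeta\}=\{\eta,\bA\zeta\}$.
Put
$$
\bb=\sum_j\bar x_j\otimes x_j,\qquad\xi=\sum_{|w|\ge1}\bar w\otimes w;
$$
the last sum is finite. Directly from the definitions,
\begin{equation}\label{eq:real}
(I-\bA)\xi=\bb,\qquad p=p_0+p_1+\{\xi,\bb\}.
\end{equation}

\subsection{Free pairs}\label{sec:fock}
Let $\RR^{\alpha_s}$ have the orthonormal basis $\{e_w:|w|\le s\}$. Set
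$S_je_w=e_{x_jw}$ if $|w|<s$ and $S_je_w=0$ if $|w|=s$. Suppose that, for all
$j$ and all $|w|<s$,
\begin{equation}\label{eq:tri}
X_je_w\in t_{j,w}\,e_{x_jw}+\operatorname{span}\{e_u:|u|\le|w|\}
\quad\text{with}\quad t_{j,w}\ne0.
\end{equation}
Then for $|w|\le s$ the vector $w(X)e_\varnothing$ is a nonzero multiple of
$e_w$ plus a combination of the $e_u$ with $|u|<|w|$. Hence
$(X,e_\varnothing)$ is $s$-free. This applies to $X_j=S_j+S_j^T$.

\section{Classifying $p$ with $\sigma_-(p'')\le k$}

\subsection{Proof of Theorem \ref{thm:structure}}\label{sec:pfstructure}
By nondegeneracy, a neutral subspace of finite dimension $m$ lies in a
subspace of signature $(m,m)$. So neutral subspaces have dimension at most
$\mu_-(\cM)$. Let $\cN$ have the largest dimension among the neutral subspaces
that are invariant under all the $A_j$. Then $\cN^\perp$ is invariant too.

Let $\cE_s\subset\cN^\perp$ be the span of the spaces $w(A)\cN^\perp$ with
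$|w|\ge s$. It is invariant, and it is zero for large $s$. If (1) fails, there
is a largest $s\ge1$ with $\cE_s\not\subset\cN$. Then $\cE_{2s}\subset\cN$, so
$$
[\cE_s,\cE_s]\subset[\cE_{2s},\cN^\perp]=\{0\}.
$$
Thus $\cN+\cE_s$ is neutral and invariant, contrary to the choice of $\cN$.
This proves (1).

By (1), every subspace between $\cN$ and $\cN^\perp$ is invariant. Therefore
no $y\in\cN^\perp\setminus\cN$ has $[y,y]=0$, which gives (2). \qed

\subsection{Two lemmas}

\begin{lemma}\label{lem:necessary}
If $p$ is a symmetric polynomial with $\mu_-(\cM)\le k$ and
$\mu_+(\cM)\le k+\ell$, then $p$ has the form \eqref{eq:normal}.
\end{lemma}

\begin{proof}
Write $\mu_\pm=\mu_\pm(\cM)$ and take $\cN$ from Theorem \ref{thm:structure}.
Since $\mu_\pm=\dim\cN+\mu_\pm(\cN^\perp/\cN)$, we have
$\dim\cN=\min\{\mu_+,\mu_-\}$.

If $\mu_+\le\mu_-$, let $\cP=\cN$; its codimension is $\mu_-$. Otherwise
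$\cN^\perp/\cN$ is positive definite of dimension $\mu_+-\mu_-$, and we choose
$\cN\subset\cP\subset\cN^\perp$ with $\dim\cP/\cN=\min\{\ell,\mu_+-\mu_-\}$.
Then $\cP$ has codimension $\max\{\mu_+-\ell,\mu_-\}$. In both cases:
\begin{enumerate}
\item[(a)] $\cP$ is invariant and has codimension $k'\le k$;
\item[(b)] $[A_j\cP,\cP]=\{0\}$ for every $j$;
\item[(c)] on $\cP$ we have $[y,z]=\sum_{s=1}^\ell\theta_s(y)\theta_s(z)$ for
some linear functionals $\theta_s$.
\end{enumerate}

The $A_j$ are jointly nilpotent on $\cM/\cP$. So there is a basis
$y_1,\dots,y_{k'}$ of a complement of $\cP$ such that
$A_jy_t\in\operatorname{span}\{y_i:i>t\}+\cP$ for all $j$ and $t$. Decompose
$$
\xi=\eta+\zeta,\qquad\eta=\sum_{i=1}^{k'}y_i\otimes f_i,\qquad
\zeta\in\cP\otimes\cA,
$$
and put $f_0=1$ and $\rho=(I-\bA)\zeta\in\cP\otimes\cA$. The first identity in
\eqref{eq:real} becomes
\begin{equation}\label{eq:split}
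\eta+\rho=\bb+\bA\eta
=\sum_j\bar x_j\otimes x_jf_0+\sum_{j}\sum_{t=1}^{k'}A_jy_t\otimes x_jf_t .
\end{equation}
The components of \eqref{eq:split} along the $y_i$ are equations of the form
\eqref{eq:chain}. So $F=\operatorname{col}(f_0,\dots,f_{k'})$ is a chain. The
component in $\cP\otimes\cA$ shows that
$$
\rho\in\cP\otimes\cW,\quad\text{where}\quad
\cW=\operatorname{span}\{x_jf_t:\ 1\le j\le g,\ 0\le t\le k'\}.
$$

Next, $\bb=(I-\bA)\eta+\rho$ and $\zeta=\rho+\bA\zeta$, while
$\{\bA\zeta,\rho\}=0$ by (b). Hence
$$
\{\zeta,\bb\}=\{(I-\bA)\zeta,\eta\}+\{\zeta,\rho\}=\{\rho,\eta\}+\{\rho,\rho\},
$$
and the second identity in \eqref{eq:real} gives
$$
p=p_0+\bigl(p_1+\{\eta,\bb\}+\{\rho,\eta\}\bigr)+\{\rho,\rho\}.
$$
By (c), $\{\rho,\rho\}=\sum_{s=1}^\ell\rho_s^T\rho_s$, where
$\rho_s=(\theta_s\otimes I)\rho\in\cW$. Each element of $\cW$ is a row of
linear forms times $F$, so $\{\rho,\rho\}=F^T\Lambda^T\Lambda F$ with $\Lambda$
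as required. The term in parentheses is a linear combination of the
$f_i^Tx_jf_t$, so it equals $F^TL_0F$ for a matrix $L_0$ of linear forms. It
is symmetric because the other terms are, and so $L_0$ may be replaced by
$L=\frac12(L_0+L_0^T)$. If $k'<k$, pad $F$, $L$ and $\Lambda$ with zeros.
\end{proof}

\begin{lemma}\label{lem:sufficient}
If $p$ has the form \eqref{eq:normal}, then $\sigma_-(p'')\le k$ and
$\sigma_+(p'')\le k+\ell$.
\end{lemma}

\begin{proof}
Let $N(x)=[\varphi_{it}]$ be the strictly lower triangular matrix from
\eqref{eq:chain}. Then $R=(I-N(x))^{-1}$ is a matrix polynomial and
$F=\operatorname{col}(1,0,\dots,0)+N(x)F$. Differentiating twice gives
$F''=2N(h)F'+N(x)F''$, i.e., $F''=2RN(h)F'$. Put $C=L+\Lambda^T\Lambda$ and
$$
G=CF'+2C'F+2N(h)^TR^TCF .
$$
The entries $G_0,\dots,G_k$ of $G$ are homogeneous of degree one in $h$. By
the product rule,
$$
p''=2\bigl(\Lambda(h)F\bigr)^T\bigl(\Lambda(h)F\bigr)+(F')^TG+G^TF'.
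$$
The first term is a sum of $\ell$ squares. Since $f_0'=0$, the other two add
up to
$$
\frac12\sum_{i=1}^k\Bigl((f_i'+G_i)^T(f_i'+G_i)-(f_i'-G_i)^T(f_i'-G_i)\Bigr).
\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:pfmain}
Necessity of \eqref{eq:normal} follows from Lemmas \ref{lem:mu} and
\ref{lem:necessary}. Sufficiency is Lemma \ref{lem:sufficient}. \qed

\subsection{Proof of Corollary \ref{cor:unique}}\label{sec:pfunique}
By \eqref{eq:chain}, the span of the $f_i$ is invariant under every
$\partial_w$. By \eqref{eq:normal}, $p$ is a linear combination of products
$uf_i$, where $u$ is a word of length at most $k+2$. If $|w|\ge k+2$, then
$\partial_w(uf_i)$ equals $\partial_{w'}f_i$ when $w=uw'$, and is zero when
$u$ is not a prefix of $w$. This proves one inclusion. Now fix a word of
length $2k+2$ that occurs in $p$. Its prefixes $w$ of lengths
$k+2,\dots,2k+2$ give polynomials $\partial_wp$ of degrees $k,\dots,0$. These
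$k+1$ polynomials are linearly independent, so the inclusion is an equality.
\qed

\section{Entire Functions}\label{sec:entire}

Throughout this section $f=\sum c_ww$ satisfies the hypotheses of Theorem
\ref{thm:entire}, and $\cM$, $A_j$ are defined as in subsection
\ref{sec:middle}.

\begin{lemma}\label{lem:index}
$\mu_-(\cM)\le k$.
\end{lemma}

\begin{proof}
Suppose that $[c_{a^Tb}]_{1\le|a|,|b|\le s+1}$ has at least $k+1$ negative
eigenvalues. Let $Y_j=S_j+S_j^T$ act on $\RR^{\alpha_s}$ as in subsection
\ref{sec:fock}. Fix $M>k\alpha_s$, and put
$$
n=\alpha_s+M,\qquad X=\varepsilon Y\oplus0_M,\qquad v=e_\varnothing\oplus0 .
$$
Given vectors $z_w\in\RR^M$ for $1\le|w|\le s+1$, define $M\times\alpha_s$
matrices $B_i$ by $B_i\,b(\varepsilon Y)e_\varnothing=z_{x_ib}$ for $|b|\le s$,
and let
$$
H_i=\begin{bmatrix}0&B_i^T\\B_i&0\end{bmatrix}.
$$
Then $H$ depends linearly on $z$, and $\|H\|=O(\varepsilon^{-s})$ as
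$\varepsilon\to0$, uniformly for bounded $z$.

The homogeneous parts of $f$ of degree at least $2s+3$ contribute
$O(\varepsilon^{2s+1}\|H\|^2)=O(\varepsilon)$ to $\langle f''(X)[H]v,v\rangle$.
For the other parts we use \eqref{eq:hess}. The vectors $H_ib(X)v$ lie in
$0\oplus\RR^M$, where $X$ vanishes, so only the terms with $u$ empty survive.
Moreover, $H_ib(X)v=O(\varepsilon)$ if $|b|>s$. Therefore
$$
\lim_{\varepsilon\to0}\langle f''(X)[H]v,v\rangle
=2\sum_{1\le|a|,|b|\le s+1}c_{a^Tb}\langle z_b,z_a\rangle .
$$
This form in $z$ has at least $(k+1)M>kn$ negative eigenvalues, which
contradicts the hypothesis for small $\varepsilon$.
\end{proof}

\begin{lemma}\label{lem:decay}
If $y,z\in\cM$ and $w$ is a nonempty word, then
$|[w(A)^ty,z]|^{1/t}\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
It suffices to show that $|c_{aw^tb}|^{1/t}\to0$ for all words $a,b$. The set
$\{aw^tb:t\ge0\}$ is accepted by a finite deterministic automaton. Its
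transition matrices form a tuple $Y$, and there are vectors $\beta,\gamma$
such that $u\mapsto\beta^Tu(Y)\gamma$ is the indicator function of this set.
Hence
$$
\sum_tc_{aw^tb}\,\lambda^{|a|+|b|+t|w|}=\beta^Tf(\lambda Y)\gamma
$$
converges for every $\lambda\in\mathbb C$.
\end{proof}

\begin{lemma}\label{lem:nil}
$A_j^{2k+1}=0$ for every $j$.
\end{lemma}

\begin{proof}
Fix $y\in\cM$. By Lemma \ref{lem:decay},
$\Psi(\lambda)=\sum_{t\ge0}[A_j^ty,y]\lambda^{t+1}$ is entire, and it is real
on $\RR$. Consider the kernel
$$
K(\lambda,\omega)=\frac{\Psi(\lambda)-\Psi(\bar\omega)}{\lambda-\bar\omega}
=\sum_{s,t\ge0}[A_j^sy,A_j^ty]\,\lambda^s\bar\omega^t .
$$
By Lemma \ref{lem:index}, each finite Hermitian matrix
$[K(\lambda_a,\lambda_b)]$ has at most $k$ negative eigenvalues.

Suppose that $\Psi$ is not constant, and let $c\in\RR$ lie outside the
countable set of its critical values. If $\Psi(\lambda)=\Psi(\omega)=c$, then
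$K(\lambda,\omega)$ equals $\Psi'(\lambda)\ne0$ when $\lambda=\bar\omega$, and
is zero otherwise. So each conjugate pair of nonreal solutions of $\Psi=c$
contributes a negative eigenvalue, and so does each real solution with
$\Psi'<0$. The sign of $\Psi'$ alternates along the real solutions. Hence
$\Psi=c$ has at most $2k+1$ solutions, all of them simple. By Picard's great
theorem $\Psi$ is a polynomial, and its degree is at most $2k+1$.

Thus $[A_j^{2k+1}y,y]=0$ for every $y$. Polarization and nondegeneracy
complete the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm:entire}}
By Lemmas \ref{lem:index} and \ref{lem:nil}, Theorem \ref{thm:structure}
applies to each single operator $A_j$. Thus $A_j$ maps a subspace of
codimension at most $k$ into one of dimension at most $k$, and has rank at
most $2k$. Since $\cM$ is spanned by the $\bar x_j$ and the ranges of the
$A_j$, it is finite dimensional.

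By Lemma \ref{lem:decay}, $w(A)$ has spectral radius zero for each nonempty
word $w$. Levitzki's theorem \cite[Chapter 2]{RR} states that a semigroup of
nilpotent matrices can be simultaneously triangularized. So $w(A)=0$ when
$|w|\ge\dim\cM$, and then $c_{x_iwx_j}=[w(A)\bar x_j,\bar x_i]=0$. Hence $f$
is a polynomial, and Lemma \ref{lem:necessary} applies with
$\ell=\mu_+(\cM)$. \qed

\section{The Second Fundamental Form: Local Positivity}

In this section $p$ is a symmetric polynomial of degree $d$, and
$r=\lfloor d/2\rfloor$.

\subsection{A lower bound for $\kappa_\pm$}
The following estimate holds for every $g\ge1$.

\begin{lemma}\label{lem:count}
Let $d\ge3$ and $r\le s\le d-1$. If $(X,v)$ is $s$-free, then
\begin{equation}\label{eq:count}
\kappa_\pm(X,v)\ge\sum_{m=r}^s(n-\alpha_{m-1})-n .
\end{equation}
\end{lemma}

\begin{proof}
Let
$$
Q(H,K)=\sum c_{a^Tx_jux_ib}\,\langle u(X)H_ib(X)v,\ K_ja(X)v\rangle .
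$$
This bilinear form is symmetric because $p$ is, and
$2Q(H,H)=\langle p''(X)[H]v,v\rangle$ by \eqref{eq:hess}. On
$\gtupn\oplus\RR^n$ consider the bordered form
$$
\cB\bigl((H,y),(K,z)\bigr)
=Q(H,K)+\langle p'(X)[H]v,z\rangle+\langle p'(X)[K]v,y\rangle .
$$
On $\cT\oplus\RR^n$, which has codimension at most $n$, it reduces to
$Q(H,K)$. Hence
\begin{equation}\label{eq:border}
\kappa_\pm(X,v)\ge\mu_\pm(\cB)-n .
\end{equation}

Put $\cK_m=\operatorname{span}\{w(X)v:|w|\le m\}$, so that
$\dim\cK_m=\alpha_m$ for $0\le m\le s$, and put $\cK_{-1}=0$. Let
$$
\cH_m=\{H\in\gtupn:\ H_i\cK_{m-1}=0\text{ for all }i\},
$$
which we identify with $\cH_m\oplus0$. If $H,K\in\cH_r$, then a nonzero term of
$Q(H,K)$ needs $|a|,|b|\ge r$, which is impossible because $2r+2>d$. So
$\cH_r$ is neutral for $\cB$. If $\pi$ is the quotient map by the radical of
$\cB$, it follows that $\mu_\pm(\cB)\ge\dim\pi\cH_r$. In view of
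\eqref{eq:border}, it remains to prove that
\begin{equation}\label{eq:step}
\dim\pi\cH_m-\dim\pi\cH_{m+1}\ge n-\alpha_{m-1}\qquad(r\le m\le s).
\end{equation}

Fix $m$. Choose a word of length $d$ that occurs in $p$, and let $w_0$ be its
prefix of length $d-1-m$. Define
$$
q_i=\sum_{|b|=m}c_{w_0x_ib}\,b,\qquad\Theta(H)=\sum_iH_iq_i(X)v .
$$
Clearly $\Theta$ vanishes on $\cH_{m+1}$. Some $q_i$ is nonzero, and for that
$i$ freeness gives $q_i(X)v\notin\cK_{m-1}$. Since $\cH_m$ consists of all
tuples of symmetric operators on $\cK_{m-1}^\perp$, extended by zero, we obtain
\begin{equation}\label{eq:onto}
\Theta(\cH_m)=\cK_{m-1}^\perp .
\end{equation}

We claim that for each $z\in\cK_{m-1}^\perp$ there is a vector
$\tau_z\in\gtupn\oplus\RR^n$ such that
\begin{equation}\label{eq:test}
\cB\bigl((H,0),\tau_z\bigr)=\langle\Theta(H),z\rangle
\quad\text{for all }H\in\cH_m .
\end{equation}
If $m=d-1$, then $p'(X)[H]v=\Theta(H)$ on $\cH_m$, and $\tau_z=(0,z)$ works.

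If $m\le d-2$, write $w_0=a_0^Tx_{j_0}$. Then $m':=|a_0|=d-2-m$ satisfies
$m'\le m-1$, because $d\le2m+1$. Choose $\beta\in\cK_{m'}$ so that, for
$|a|\le m'$, the number $\langle a(X)v,\beta\rangle$ is $1$ if $a=a_0$ and $0$
otherwise. Let $K_{j_0}=z\beta^T+\beta z^T$, and let $K_j=0$ for $j\ne j_0$.
Since $z\perp\cK_{m'}$, the vectors $K_ja(X)v$ with $|a|\le m'$ all vanish,
except for $K_{j_0}a_0(X)v=z$. For $H\in\cH_m$, a nonzero term of $Q(H,K)$
therefore has $|a|\ge m'$ and $|b|\ge m$. As $m'+m+2=d$, both are equalities
and $u$ is empty. Thus $Q(H,K)=\langle\Theta(H),z\rangle$, and $\tau_z=(K,0)$
works.

The functionals $\cB(\cdot,\tau_z)$ factor through $\pi$ and vanish on
$\cH_{m+1}$. By \eqref{eq:onto} and \eqref{eq:test}, their restrictions to
$\cH_m$ span a space of dimension $n-\alpha_{m-1}$. This proves
\eqref{eq:step}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:local}(I)}\label{sec:pfI}
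Let $s=r+k+1$. Since $d\ge2k+3$, we have $s\le d-1$. Since $g\ge2$, we have
$\alpha_{m-1}<g^m$, and so
$$
\sum_{m=r}^s\alpha_{m-1}<\alpha_s\le n .
$$
The sum in \eqref{eq:count} has $k+2$ terms. Hence
$\kappa_\pm(X,v)>(k+2)n-2n=kn$. \qed

\subsection{Proof of Theorem \ref{thm:local}(II)}\label{sec:pfII}
Let $P(t)=\prod_{a=1}^d(t-a)$, $p=P(x_1)$ and $s=r+k$. Among the roots
$2,\dots,d$, exactly $r$ have $P'>0$; let $J_+$ be the set of these. Let $J_-$
consist of $k$ of the other $d-1-r$. The set $J=\{1\}\cup J_+\cup J_-$ has
$s+1$ elements. Let $D=\operatorname{diag}(a)_{a\in J}$. Choose a unit vector
$(v_a)_{a\in J}$ with positive entries so that
$$
\gamma_a=v_a^2P'(a)\quad\text{increases as $a$ increases through }\{1\}\cup J_+.
$$
This is possible because $P'>0$ on $J_+$.

\subsubsection{The pair $(X,v)$}
Let $n=\alpha_s$ and use the notation of subsection \ref{sec:fock}. The span
$E$ of the vectors $e_{x_1^i}$, $0\le i\le s$, reduces $S_1$. Identify $\RR^J$
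with $E$ by sending the Gram--Schmidt orthonormalization of $v,Dv,\dots,D^sv$
to these vectors, in order. Then $v=e_\varnothing$. For small $\varepsilon>0$,
put
$$
X_1=D\oplus\bigl(I+\varepsilon(S_1+S_1^T)\bigr)\big|_{E^\perp},\qquad
X_j=S_j+S_j^T\quad(j\ge2).
$$
Condition \eqref{eq:tri} holds, so $(X,v)$ is $s$-free. Also
$p(X)v=P(D)v=0$.

\subsubsection{The second fundamental form}
Only $H_1$ matters. Let $H_{ab}$ be its entries in an orthonormal eigenbasis
of $X_1$ that extends the standard basis of $\RR^J$, and let $\lambda_b$ be the
eigenvalues, so that $\lambda_b=b$ for $b\in J$. In terms of divided
differences of $P$,
\begin{align*}
\bigl(p'(X)[H]v\bigr)_b&=\sum_{a\in J}P[a,\lambda_b]\,H_{ba}v_a,\\
\tfrac12\langle p''(X)[H]v,v\rangle
&=\sum_b\sum_{a,a'\in J}P[a,\lambda_b,a']\,(H_{ba}v_a)(H_{ba'}v_{a'}).
\end{align*}
The form on $\cT$ thus splits into a part in the entries $H_{ab}$ with
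$a,b\in J$ and one independent part for each $b\notin J$. For distinct
$a,b,a'\in J$,
$$
P[a,b]=P[a,b,a']=0,\qquad P[a,b,a]=\frac{P'(a)}{a-b}.
$$

For $b\in J$ the tangency condition is therefore $H_{bb}=0$, and these indices
together contribute
\begin{equation}\label{eq:inv}
\sum_{a,b\in J,\ a<b}\frac{\gamma_a-\gamma_b}{a-b}\,H_{ab}^2 .
\end{equation}
A coefficient can be negative only if $a$ or $b$ lies in $J_-$. So
\eqref{eq:inv} has at most $ks$ negative eigenvalues.

An index $b\notin J$ contributes, in the variables $z_a=H_{ba}v_a$, the form
$\sum P[a,\lambda,a']z_az_{a'}$ on the hyperplane $\sum P[a,\lambda]z_a=0$,
where $\lambda=\lambda_b$. At $\lambda=1$ the hyperplane is $z_1=0$, and the
form is
$$
\sum_{a\in J_+\cup J_-}\frac{P'(a)}{a-1}\,z_a^2 .
$$
It is nondegenerate and has exactly $k$ negative eigenvalues. The same is true
for $\lambda$ near $1$, by continuity, and $|\lambda_b-1|\le2\varepsilon$.
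Hence, for small $\varepsilon$,
$$
\kappa_-(X,v)\le ks+k(n-s-1)\le kn. \qed
$$

\subsection{Proof of Corollary \ref{cor:relaxed}}\label{sec:pfcor}
We first recall why the relaxed Hessian is positive at $(X,v)$ if and only if
$\kappa_-(X,v)=0$; cf.\ \cite[Section 3]{DHM11}. For one direction, take
$H\in\cT$ in \eqref{eq:relaxed} and let $\delta\to0$. For the other, note that
all the terms in \eqref{eq:relaxed} depend only on the vector
$(H_jw(X)v)_{j,\,|w|<d}$. If $\kappa_-=0$, then on the space of these vectors
the sum of the first two terms is positive definite on the kernel of the
third. Adding a large multiple of the third makes it positive definite.

For $d\ge3$ we have $\lfloor d/2\rfloor+1\le d-1$, and both assertions in (1)
follow from Theorem \ref{thm:local} with $k=0$.

Let $d=2$, let $(X,v)$ be $1$-free, and suppose that $p$ is not convex. The
coefficient matrix of $p_2$ has a unit eigenvector $(u_j)$ with eigenvalue
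$\lambda<0$. Put $Y=\sum u_jX_j$ and $H_j=u_jK$. For some $\beta\in\RR$,
$$
p'(X)[H]=\lambda(KY+YK+\beta K),\qquad p''(X)[H]=2\lambda K^2 .
$$
Choose $z\ne0$ orthogonal to $(2Y+\beta)v$, and let $z'=-(Y+\beta)z$. The
vectors $v,Yv$ are linearly independent and
$\langle z,Yv\rangle=\langle z',v\rangle$. So there is a symmetric $K$ with
$Kv=z$ and $KYv=z'$. Then $H\in\cT$ and
$\langle p''(X)[H]v,v\rangle=2\lambda\|z\|^2<0$. This completes the proof of
(1).

For (2), fix a sign and let $k=\lceil\kappa_\pm(X,v)/n\rceil$. If $d\ge2k+3$,
then $r+k+1\le d-1$, and Theorem \ref{thm:local}(I) gives
$\kappa_\pm(X,v)>kn$, a contradiction. \qed

\subsection{The case of one variable}\label{sec:one}
We verify Remark \ref{rem:one}. Let $g=1$, $k\ge1$ and $d=n=2k+3$. Take $p=P$
as in subsection \ref{sec:pfII} and $X=\operatorname{diag}(1,\dots,d)$. Choose
$v_a>0$ so that $\gamma_a=v_a^2P'(a)$ increases along the odd indices, where
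it is positive, and along the even indices, where it is negative. The pair
$(X,v)$ is $(d-1)$-free, and $d-1=r+k+1$. The form on $\cT$ is twice
\eqref{eq:inv} with $J=\{1,\dots,d\}$. Its negative coefficients correspond to
the pairs $a<b$ with $a$ odd and $b$ even. So
$\kappa_-(X,v)=\binom{k+2}2\le kn$.

Finally, let $g=1$, $d\ge7$, $j=\lceil\sqrt d\,\rceil$ and $s=r+j$. Then
$s\le d-1$ and $\alpha_{m-1}=m$. The right side of \eqref{eq:count} increases
with $n$, and an $s$-free pair has $n\ge s+1$. Hence
$$
\kappa_\pm(X,v)\ge\binom{j+2}2-(r+j+1)=\binom{j+1}2-r>0 .
$$

\end{document}
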